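\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cf}{cf}
\newcommand{\D}{\mathcal{D}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\EC}{\mathcal{EC}}
\newcommand{\PGF}{\mathcal{PGF}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\GI}{\mathcal{GI}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Definability for $\Sigma$-cotorsion modules]
{Free resolutions and definability for $\Sigma$-cotorsion modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\Sigma$-cotorsion module, definable class, free resolution, cotorsion pair}

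\begin{abstract}
We give a short, self-contained proof of the theorem of \v Saroch and \v S\v tov\'\i\v cek that, over any ring, the definable closure of a $\Sigma$-cotorsion module consists of $\Sigma$-cotorsion modules. We work with subsets of a basis of a free resolution, and a direct closure argument takes the place of their singular compactness theorem. As a supplement, we obtain their theorems on Gorenstein flat and Gorenstein injective modules without singular compactness.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our purpose is to give an elementary proof of the principal theorem of \v Saroch and \v S\v tov\'\i\v cek's paper \cite{SS}: \emph{over any ring, if $C$ is a $\Sigma$-cotorsion module, then so is each module in the smallest definable class $\bar C$ containing $C$.} This is Theorem~\ref{t:main} below. It is Theorem~2.3 in the arXiv text of \cite{SS}, whose numbering we use, and Theorem~3.3 in the journal version.

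\smallskip

A module $C$ is cotorsion if $\Ext^1_R(F,C)=0$ for all flat $F$, and $\Sigma$-cotorsion if all direct sums of copies of $C$ are cotorsion. Guil Asensio and Herzog asked whether the latter is a first-order property and settled the case of countable rings \cite{GH}. Valuation domains were treated in \cite{BS}. The general statement appears in \v S\v tov\'\i\v cek's manuscript \cite{St}, which already uses projective resolutions of flat modules, along with singular compactness. The recent extension to finite cotorsion dimension in \cite{CEF} rests on the machinery of \cite{SS}.

That machinery answers a specific difficulty. Over a large ring, the small flat modules approximating a flat module need not be submodules, and the cokernels of the maps between them need not be flat. Accordingly, \cite{SS} develops a calculus of $\lambda$-continuous direct systems, runs two long inductions on cardinals (Lemma~1.7 and Proposition~2.2), and proves a singular compactness theorem for systems of non-injective maps by means of a game and a back-and-forth construction (Sections~5 and~6).

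\smallskip

We use none of this. Write a flat module $F$ as a direct limit of free modules, and induct on the size of the index set. The inductive step has two parts.
\begin{enumerate}
\item[(a)] The inductive hypothesis gives $\Ext^n_R(F,\bar C)=0$ for all $n\ge2$.
\item[(b)] For \emph{any} module $M$, if $\Ext^n_R(M,\bar C)=0$ for all $n\ge 2$ and $\Ext^1_R(M,C^{(\kappa)})=0$ for all $\kappa$, then $\Ext^1_R(M,\bar C)=0$.
\end{enumerate}
Part (a) takes a few lines. We prove (b) for complexes of free modules which need not be resolutions, so that we may pass freely to subquotients spanned by basis elements. The key is Lemma~\ref{l:support}: vanishing of cohomology on a definable class survives factoring out any subcomplex whose basis is stable under a certain function of \emph{one} variable. Arbitrary unions of stable sets are stable. We still have to pass through singular cardinals, but for this reason a simple closing-off argument suffices there. Apart from basic homological algebra, the proof quotes only the Govorov--Lazard theorem.

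Several ingredients adapt known arguments. Part (a) follows Osofsky's bound for the projective dimension of a direct limit \cite{O}. The coefficient module in Lemma~\ref{l:support} is a filter product, as in \cite[Lemma~2.3]{SS08}. The countable case is a variant of the Mittag-Leffler arguments in \cite{Em,BH,SS08}. The regular case is the argument of Eklof and Fuchs \cite{EF}, which also underlies \cite[Theorem~1.9]{SS}, and the array of sets in the singular case is a reduced form of Shelah's \cite{Sh}. Descending in the degree of $\Ext$ is familiar from tilting theory \cite{ST}, and a statement related to (b) for strongly $\aleph_1$-presented modules is \cite[Proposition~1.12]{DZ}. Our contribution is the reduction to (b) and its proof on the level of bases.

\smallskip

Section~\ref{sec:tools} contains the tools and ends with (b), and Section~\ref{sec:sigma} completes the proof of the main theorem. Sections~\ref{sec:GF} and~\ref{sec:GI} are a supplement, not needed for that proof. They show that the two Gorenstein applications in \cite{SS} can be had without any form of singular compactness.

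\section{Based complexes and general tools}
\label{sec:tools}

Modules are right modules over an arbitrary unital ring $R$. A class of modules is \emph{definable} if it is closed under products, direct limits and pure submodules. It is then closed under direct sums too. Checking the three closure properties gives the following standard fact.
\begin{enumerate}
\item[(D)] Fix two finite systems of homogeneous $R$-linear equations, the first in unknowns $\bar x$ and the second in $\bar x,\bar y$. The modules in which every solution of the first extends to a solution of the second form a definable class.
\end{enumerate}

A \emph{based complex} is a chain complex $P$ of free modules with a chosen basis $B_n$ of each $P_n$. Its \emph{basis} is the disjoint union $B$ of the $B_n$. We view an $n$-cochain of $\Hom_R(P,D)$ as a function $B_n\to D$ and write $\delta$ for the coboundary. An $n$-cochain \emph{vanishes on} $X\subseteq B$ if it is zero on $X\cap B_n$.

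A set $X\subseteq B$ is \emph{closed} if it spans a subcomplex $P_X$. Unions and intersections of closed sets are closed. For closed $X\subseteq Y$, the \emph{layer} $L=Y\setminus X$ is a basis of $P_Y/P_X$. This based complex depends only on $L$, since its differential is the $L\times L$ part of the matrix of the differential of $P$. Put
\[ H^n(L,D)=H^n\Hom_R(P_Y/P_X,D). \]
Thus $H^n(Y\setminus X,D)=0$ says that each $n$-cocycle on $Y$ vanishing on $X$ is the coboundary of a cochain on $Y$ vanishing on $X$. For a class $\D$, we write $H^n(L,\D)=0$ if this holds for all $D\in\D$. Closed sets $X\subseteq Y\subseteq Z$ give a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^n(Z\setminus X,D)\to H^n(Y\setminus X,D)\to H^{n+1}(Z\setminus Y,D)\to\cdots.
\end{equation}

Chains of sets are weakly increasing. A \emph{filtration} of $B$ is a continuous well-ordered chain $(X_\alpha)$ of closed sets with $X_0=\emptyset$ and union $B$. Its layers are the sets $X_{\alpha+1}\setminus X_\alpha$. In this language, Eklof's lemma reads as follows.

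\begin{lem}\label{l:eklof}
If $H^n(L,D)=0$ for all layers $L$ of a filtration of $B$, then $H^n(B,D)=0$.
\end{lem}

\begin{proof}
Given an $n$-cocycle $z$, we build compatible cochains $u_\alpha$ on $X_\alpha$ with $\delta u_\alpha=z$ on $X_\alpha$, taking unions at limits. Extend $u_\alpha$ by zero to $X_{\alpha+1}$. There $z-\delta u_\alpha$ is a cocycle vanishing on $X_\alpha$, so it equals $\delta v$ with $v$ vanishing on $X_\alpha$. Put $u_{\alpha+1}=u_\alpha+v$.
\end{proof}

If $s$ assigns subsets of $B$ to some elements of $B$, we call $X$ \emph{$s$-stable} if $s(b)\subseteq X$ for all $b\in X$ at which $s$ is defined. Any union of $s$-stable sets is $s$-stable.

\begin{lem}\label{l:support}
Let $\D$ be a definable class with $H^n(B,\D)=0$. Then there is a map $s$ from $B_{n-1}$ to the finite subsets of $B$ such that $H^n(B\setminus X,\D)=0$ for every closed $s$-stable set $X$.
\end{lem}

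\begin{proof}
Let $\mathcal X$ be the set of all closed $X$ for which $H^n(B\setminus X,\D)=0$ fails. For each $X\in\mathcal X$ choose $D_X\in\D$ and a cocycle $z_X\colon B_n\to D_X$ which vanishes on $X$ but is not the coboundary of a cochain vanishing on $X$. Put
\[
D=\bigcup_{T\subseteq B\text{ finite}}
\Bigl\{(d_X)\in\prod_{X\in\mathcal X}D_X \Bigm| d_X=0\text{ whenever }T\subseteq X\Bigr\}.
\]
This is a directed union of products of modules from $\D$, so $D\in\D$. The cocycle $z=(z_X)$ has values in $D$: for $z(b)$, take $T=\{b\}$. Hence $z=\delta u$ for some $u=(u_X)\colon B_{n-1}\to D$. Let $s(b)$ be a finite set $T$ witnessing $u(b)\in D$. If some $X\in\mathcal X$ were $s$-stable, then $u_X$ would vanish on $X$. As $\delta u_X=z_X$, this is impossible.
\end{proof}

Next we treat countable complexes. This is where we pass from a module to its definable closure.

\begin{lem}\label{l:countable}
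Let $B$ be countable, with $B_n=\emptyset$ for $n<0$. If $H^n(B,C^{(\omega)})=0$ for $n=1,2$, then $H^1(B,\bar C)=0$.
\end{lem}

\begin{proof}
Since $P$ is bounded below, $B$ is the union of a chain of finite closed sets $Y_k$, $k<\omega$. Let $X\subseteq B$ be finite and $n\in\{1,2\}$. We claim that, for all large $k$, every $C$-valued $n$-cocycle vanishing on $Y_k$ is the coboundary of a cochain vanishing on $X$. Otherwise there is a counterexample $z_k$ for every $k$. Each basis element lies in almost all $Y_k$, so $(z_k)_k$ is a cocycle with values in $C^{(\omega)}$. Write it as $\delta u$. Almost all coordinates of $u$ vanish on the finite set $X$, a contradiction.

Hence there are finite closed sets $\emptyset=X_0=X_1\subseteq X_2\subseteq\cdots$ with union $B$ such that every $C$-valued cocycle of degree $1$ or $2$ vanishing on $X_{i+1}$ is the coboundary of a cochain vanishing on $X_i$. Consider the following conditions on a module $D$.
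\begin{enumerate}
\item[$(*_i)$] Every $D$-valued $1$-cocycle on $X_{i+3}$ vanishing on $X_{i+1}$ agrees on $X_{i+2}$ with $\delta u$, for some $0$-cochain $u$ on $X_{i+2}$ vanishing on $X_i$.
\end{enumerate}
They hold for $D=C$. Indeed, extend such a cocycle by zero to a cochain $z$ on $B$. The $2$-cocycle $\delta z$ vanishes on $X_{i+3}$, so $\delta z=\delta w$ with $w$ vanishing on $X_{i+2}$. Then $z-w$ is a cocycle vanishing on $X_{i+1}$, so $z-w=\delta u$ with $u$ vanishing on $X_i$. On $X_{i+2}$ we have $z=\delta u$.

By (D), all $(*_i)$ hold for each $D\in\bar C$. Let $z_0$ be a $D$-valued $1$-cocycle on $B$. It vanishes on $X_1=\emptyset$. Given a cocycle $z_i$ vanishing on $X_{i+1}$, use $(*_i)$ and extension by zero to find $u_i$ vanishing on $X_i$ such that $z_{i+1}=z_i-\delta u_i$ vanishes on $X_{i+2}$. The sum $u=\sum_i u_i$ is finite at each basis element, and $\delta u=z_0$.
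\end{proof}

For uncountable complexes we single out a family of closed sets.

\begin{defn}\label{d:adm}
Let $\D$ be definable and $H^n(B,\D)=0$ for all $n\ge2$. For each $n\ge2$ fix a map as in Lemma~\ref{l:support}. A closed set is \emph{admissible} if it is stable under all these maps.

Fix also $E\in\D$, and let $\theta$ be a regular uncountable cardinal. An admissible set $X$ is \emph{$\theta$-robust} if $|X|<\theta$ and $H^1(Y\setminus X,E)=0$ for all admissible $Y\supseteq X$ with $|Y|<\theta$.
\end{defn}

Admissible sets have three properties.
\begin{enumerate}
\item[(A1)] Unions of admissible sets are admissible, and each $A\subseteq B$ lies in an admissible set of cardinality at most $|A|+\aleph_0$.
\item[(A2)] If $X\subseteq Y$ are admissible, then $H^n(Y\setminus X,\D)=0$ for all $n\ge2$.
\item[(A3)] If $X\subseteq Y$ are admissible and $D\in\D$, then each $D$-valued $1$-cocycle on $X$ extends to one on $Y$.
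\end{enumerate}
Here (A1) is clear, and (A2) follows from \eqref{eq:les} with $Z=B$. For (A3), extend the cocycle by zero to a cochain $z$ on $Y$. By (A2), $\delta z=\delta w$ with $w$ vanishing on $X$, and $z-w$ is the required extension.

\begin{lem}\label{l:regular}
In the setting of Definition~\ref{d:adm}, assume that $H^1(B,E^{(\theta)})=0$. Then each $A\subseteq B$ with $|A|\le\theta$ is covered by a continuous chain of $\theta$-robust sets, indexed by $\theta$ and starting with $\emptyset$. In particular, if $|A|<\theta$, then $A$ lies in a $\theta$-robust set.
\end{lem}

\begin{proof}
Write $A=\bigcup_{\alpha<\theta}A_\alpha$ with $|A_\alpha|\le1$. We build a continuous chain $(X_\alpha\mid\alpha<\theta)$ of admissible sets of cardinality $<\theta$, with $X_0=\emptyset$ and $A_\alpha\subseteq X_{\alpha+1}$, together with $E$-valued $1$-cocycles $w_\alpha$ on $X_{\alpha+1}$ vanishing on $X_\alpha$. If $X_\alpha$ is $\theta$-robust, take any suitable $X_{\alpha+1}$ and $w_\alpha=0$. If not, choose them so that $w_\alpha$ has nonzero class in $H^1(X_{\alpha+1}\setminus X_\alpha,E)$. To do so, take a set and a cocycle witnessing the failure of robustness, enlarge the set to contain $A_\alpha$ by (A1), and extend the cocycle by (A3).

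Now define compatible $1$-cocycles $z_\alpha$ on $X_\alpha$ with values in $E^{(\alpha)}\subseteq E^{(\theta)}$. At limits take unions. To get $z_{\alpha+1}$, extend $z_\alpha$ by (A3) to an $E^{(\alpha)}$-valued cocycle on $X_{\alpha+1}$, and put $w_\alpha$ in the coordinate $\alpha$. By (A3) again, the union of the $z_\alpha$ extends to an $E^{(\theta)}$-valued cocycle on $B$. By assumption, this cocycle equals $\delta u$ for some $u$.

Since the chain is continuous, $|X_\alpha|<\theta$, and $\theta$ is regular uncountable, the set
\[ S=\{\alpha<\theta\mid u(X_\alpha\cap B_0)\subseteq E^{(\alpha)}\} \]
is closed and unbounded in $\theta$. It contains $0$. For $\alpha\in S$, the coordinate $\alpha$ of $u$ vanishes on $X_\alpha$, and its coboundary on $X_{\alpha+1}$ is $w_\alpha$. So $X_\alpha$ is $\theta$-robust, and $(X_\alpha\mid\alpha\in S)$ is the desired chain.
\end{proof}

We can now prove statement (b) of the introduction.

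\begin{thm}\label{t:descent}
Let $P$ be a based complex with $B_n=\emptyset$ for $n<0$, let $C$ be a module, and let $\kappa\ge|B|$ be an infinite cardinal. If $H^1(B,C^{(\kappa)})=0$ and $H^n(B,\bar C)=0$ for all $n\ge2$, then $H^1(B,\bar C)=0$.
\end{thm}

\begin{proof}
Keep $C$ and $\kappa$ fixed and induct on $\rho=|B|$. We use Definition~\ref{d:adm} with $\D=\bar C$ and $E=C^{(\kappa)}$. Lemma~\ref{l:regular} applies to every regular uncountable $\theta\le\rho$, because $E^{(\theta)}\cong E$. For such $\theta$, (A2) and the inductive hypothesis give
\begin{equation}\label{eq:ind}
H^1(Y\setminus X,\bar C)=0\quad\text{whenever $X\subseteq Y$ are $\theta$-robust.}
\end{equation}

\smallskip
Case 1: $\rho\le\aleph_0$. Apply Lemma~\ref{l:countable}.

\smallskip
Case 2: $\rho$ is regular uncountable. By Lemma~\ref{l:regular}, $B$ has a filtration by $\rho$-robust sets. Apply \eqref{eq:ind} and Lemma~\ref{l:eklof}.

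\smallskip
Case 3: $\rho$ is singular. Put $\mu=\cf\rho$ and write $B=\bigcup_{\alpha<\mu}A_\alpha$, where $\lambda_\alpha=|A_\alpha|$ satisfies $\mu\le\lambda_\alpha<\rho$. By recursion on $n<\omega$, for all $\alpha<\mu$ at once, we choose $\lambda_\alpha^+$-robust sets
\[ \emptyset=X_\alpha^0\subseteq X_\alpha^1\subseteq X_\alpha^2\subseteq\cdots. \]
Once $X_\alpha^{n+1}$ is chosen, the layer $L_\alpha^n=X_\alpha^{n+1}\setminus X_\alpha^n$ satisfies $H^1(L_\alpha^n,\bar C)=0$ by \eqref{eq:ind}. We let $s_\alpha^n$ be the map that Lemma~\ref{l:support} provides for this layer in degree $1$. The set $X_\alpha^{n+1}$ is required to contain $A_\alpha\cup X_\alpha^n$ and all the values
\[ s_\beta^m(b)\qquad(\beta<\mu,\ m<n,\ b\in X_\alpha^n) \]
which are defined. This amounts to at most $\lambda_\alpha$ elements, so Lemma~\ref{l:regular} supplies such a set.

Each $X_\alpha=\bigcup_nX_\alpha^n$ is closed and stable under every $s_\beta^m$. Hence so is each union $Y_\alpha=\bigcup_{\gamma<\alpha}X_\gamma$. The sets $Y_\alpha\cup X_\alpha^n$, with the pairs $(\alpha,n)$ ordered lexicographically, form a filtration of $B$ with layers $L_\alpha^n\setminus Y_\alpha$. In the based complex with basis $L_\alpha^n$, the subset $L_\alpha^n\cap Y_\alpha$ is closed and $s_\alpha^n$-stable. Therefore $H^1(L_\alpha^n\setminus Y_\alpha,\bar C)=0$, and Lemma~\ref{l:eklof} finishes the proof.
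\end{proof}

\section{\texorpdfstring{$\Sigma$}{Sigma}-cotorsion modules and definability}
\label{sec:sigma}

We recall two standard constructions. First, let $(F_i,f_{ji}\mid i\le j\in I)$ be a direct system of free modules with chosen bases. For $J\subseteq I$, the bar complex $P(J)$ has terms $P(J)_n=\bigoplus_{i_0\le\dots\le i_n\in J}F_{i_0}$, $n\ge0$, and differential
\[
(x;i_0,\dots,i_n)\mapsto(f_{i_1i_0}(x);i_1,\dots,i_n)
+\sum_{k=1}^n(-1)^k(x;i_0,\dots,\widehat{i_k},\dots,i_n).
\]
Its evident basis $B(J)$ is a closed subset of $B(I)$, and $J\mapsto B(J)$ preserves unions of chains. If $J$ is directed, then $P(J)$ is a free resolution of $\varinjlim_{i\in J}F_i$. Indeed, if $J$ has a largest element, appending it with a sign contracts the augmented complex, and any directed $J$ is a directed union of subsets having a largest element.

Second, an infinite directed set $I$ is the union of a continuous chain $(I_\alpha)$ of subsets of cardinality $<|I|$, each directed or empty, with $I_0=\emptyset$ (Iwamura's lemma). For countable $I$, use finite subsets having a largest element. Otherwise, close the initial segments of an enumeration of type $|I|$ under a function choosing upper bounds of pairs.

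\begin{thm}[\v Saroch--\v S\v tov\'\i\v cek]\label{t:main}
Let $R$ be any ring and $C$ a $\Sigma$-cotorsion module. Then all modules in $\bar C$ are $\Sigma$-cotorsion.
\end{thm}

\begin{proof}
The class $\bar C$ is closed under direct sums, and by the Govorov--Lazard theorem the flat modules are the direct limits of free modules. So it suffices to show that $\Ext_R^n(F,\bar C)=0$ for all $n\ge1$ whenever $F=\varinjlim_{i\in I}F_i$ with all $F_i$ free. We induct on $|I|$. If $I$ is finite, then $F$ is free.

Let $I$ be infinite and take $(I_\alpha)$ as above. The sets $X_\alpha=B(I_\alpha)$ form a filtration of $B=B(I)$. Let $D\in\bar C$ and $n\ge2$. In the exact sequence
\[
H^{n-1}(X_\alpha,D)\to H^n(X_{\alpha+1}\setminus X_\alpha,D)\to H^n(X_{\alpha+1},D),
\]
both outer terms vanish by the inductive hypothesis. Lemma~\ref{l:eklof} thus gives $H^n(B,\bar C)=0$ for all $n\ge2$. Since $F$ is flat, $H^1(B,C^{(\kappa)})=\Ext^1_R(F,C^{(\kappa)})=0$ for every $\kappa$. By Theorem~\ref{t:descent}, $H^1(B,\bar C)=0$ as well.
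\end{proof}

\begin{rem}
(1) The proof yields explicit first-order axioms. Let $C$ be $\Sigma$-cotorsion and $B$ a basis of a free resolution of a flat module $F$. Lemma~\ref{l:support}, used in all degrees $n\ge1$, gives a filtration of $B$ with countable layers $L$ such that $H^n(L,\bar C)=0$ for $n\ge1$. So $C$ satisfies a sequence of conditions $(*_i)$ for each layer. Conversely, these conditions on a module $D$ pass to $D^{(\kappa)}$ and force $\Ext^1_R(F,D^{(\kappa)})=0$.

(2) Rings with enough idempotents are covered by the same proof. Let each basis element $b$ generate a summand $e_bR$ with $e_b$ idempotent. A cochain then takes at $b$ a value $x$ with $x=xe_b$, which is one more linear equation in (D).

(3) Suppose only that $\Ext^{m+1}_R(F,C^{(\kappa)})=0$ for all flat $F$ and all $\kappa$. The same induction, with Theorem~\ref{t:descent} applied to the part of $P(I)$ in degrees $\ge m$ shifted down by $m$, gives $\Ext^n_R(F,\bar C)=0$ for $n>m$. This recovers the extension proved in \cite{CEF}.
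\end{rem}

\section{Gorenstein flat modules}
\label{sec:GF}

In the two remaining sections we use the terminology of \cite{GT} for cotorsion pairs, with ${}^\perp$ referring to $\Ext^1_R$. A class is \emph{thick} if it is closed under summands and has the two-out-of-three property for short exact sequences. Put $\nu=|R|+\aleph_0$ and $M^c=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. We quote the following results.
\begin{enumerate}
\item[(F1)] If $\clS$ is a set of modules containing $R$, each module $M$ fits into exact sequences $0\to M\to N\to A\to0$ and $0\to N'\to A'\to M\to0$, where $N,N'\in\clS^\perp$ and $A,A'$ are $\clS$-filtered. Left orthogonal classes are closed under filtrations \cite[Theorem~6.11 and Lemma~6.2]{GT}.
\item[(F2)] The class $\EC$ of cotorsion modules is the right orthogonal of the flat modules of cardinality $\le\nu$ \cite{BEE}.
\item[(F3)] A complete cotorsion pair whose left class is closed under direct limits is perfect \cite[Corollary~5.32]{GT}.
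\item[(F4)] Each complex of flat modules receives a map from a complex of projective modules which is a quasi-isomorphism after tensoring with any left module \cite[Proposition~8.1 and Theorem~8.6]{N}.
\end{enumerate}

Call a complex \emph{Inj-acyclic} if its tensor product with every injective left module is acyclic. The class $\GF$ of \emph{Gorenstein flat} modules consists of the cycle modules of acyclic, Inj-acyclic complexes of flat modules. Requiring projective terms defines the class $\PGF$. Put $\W=\PGF^\perp$.

Let $\mathcal T$ be the class of acyclic, Inj-acyclic based complexes. A complex of projectives becomes termwise free after adding a contractible complex of large free modules. So $D\in\W$ if and only if $\Hom_R(P,D)$ is acyclic for all $P\in\mathcal T$. In particular, $\W$ is thick, and it contains all injective modules and all $I^c$ with $I$ an injective left module. The first assertion below is essentially \cite[Theorem~A.6]{BGH}.

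\begin{lem}\label{l:W}
The class $\W$ contains all flat modules, and $\W=\clS^\perp$ for a representative set $\clS$ of the modules in $\PGF$ of cardinality $\le\nu$. Moreover, ${}^\perp\W=\PGF$.
\end{lem}

\begin{proof}
Put $J=(R_R)^c$, so that the injective left modules are the summands of powers of $J$. Let $P$ be an Inj-acyclic based complex and $X\subseteq B_n$ a finite set. The cycles of $P\otimes_RJ$ supported in $X$ are the coordinates of a single cycle of $P\otimes_RJ^\Lambda$, for a suitable set $\Lambda$. This cycle is a boundary. Hence all of them bound chains supported in one finite set $t(X)\subseteq B_{n+1}$, where we take $t(\emptyset)=\emptyset$. A closed set $Y$ which contains $t(X)$ whenever it contains $X$ spans an Inj-acyclic subcomplex.

Starting from any basis element, choose closed sets $Y_0\subseteq Y_1\subseteq\cdots$, each bounded above and finite in every degree, with $t(Y_i\cap B_n)\subseteq Y_{i+1}$ for all $n$. Let $Y$ be their union. By duality, the restriction maps $H^n(Y_{i+1},D)\to H^n(Y_i,D)$ are zero for $D=J^c$. As $R$ is pure in $J^c$, (D) shows that they are zero for all flat $D$. The Milnor sequence \cite[Theorem~3.5.8]{W}
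\[ 0\to{\varprojlim}^1H^{n-1}(Y_i,D)\to H^n(Y,D)\to\varprojlim H^n(Y_i,D)\to0 \]
then gives $H^n(Y,D)=0$. The quotient $P/P_Y$ is again Inj-acyclic, and this property is preserved by direct limits. Repeating the construction transfinitely, we filter $B$ by such layers. By Lemma~\ref{l:eklof}, flat modules lie in $\W$.

If $P\in\mathcal T$, we may also close $Y$ under a choice of bounding chains for the cycles of $P_Y$. Then $|Y|\le\nu$, and both $P_Y$ and $P/P_Y$ lie in $\mathcal T$. Repeating this filters $B$ by layers of cardinality $\le\nu$ whose complexes lie in $\mathcal T$, so $\W=\clS^\perp$ by Lemma~\ref{l:eklof}.

Finally, let $N\in{}^\perp\W$. By (F1) there is an exact sequence $0\to N\to Q\to N'\to0$ with $N'\in{}^\perp\W$ and $Q\in\W\cap{}^\perp\W$. An epimorphism from a projective module onto $Q$ has kernel in $\W$, so it splits. Iterate, and splice with a projective resolution of $N$. Since $\W$ is closed under cosyzygies, all cycle modules of the resulting acyclic complex of projectives lie in ${}^\perp\W$. It is Inj-acyclic because $I^c\in\W$ for injective $I$. Thus $N\in\PGF$.
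\end{proof}

We now recover \cite[Theorem~3.11 and Corollary~3.12]{SS}. The first two implications are argued as there.

\begin{thm}
For a module $M$, the following are equivalent.
\begin{enumerate}
\item $M\in\GF$.
\item There is an exact sequence $0\to K\to L\to M\to0$ with $K$ flat and $L\in\PGF$ such that all maps from $K$ to cotorsion modules (or just to flat cotorsion modules) extend to $L$.
\item $M\in{}^\perp(\EC\cap\W)$.
\item There is an exact sequence $0\to M\to F\to N\to0$ with $F$ flat and $N\in\PGF$.
\end{enumerate}
Moreover, $\GF\cap\W$ is the class of flat modules, and $(\GF,\EC\cap\W)$ is a perfect hereditary cotorsion pair generated by modules of cardinality $\le\nu$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Let $M$ be the module of $0$-cycles of an acyclic, Inj-acyclic complex $F_\bullet$ of flat modules. Take $P\to F_\bullet$ from (F4), made surjective by adding a contractible complex of projectives. Then $P$ is acyclic and Inj-acyclic. The kernel $G$ is a pure acyclic complex of flat modules, so it has flat cycles. The $0$-cycles form an exact sequence $0\to K\to L\to M\to0$. The module $P_0/K$ is flat, being an extension of $F_0$ by $G_0/K$. So maps from $K$ to cotorsion modules extend even to $P_0$.

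$(2)\Rightarrow(3)$. By (F1) and (F2), a map from $K$ to a cotorsion module factors through a flat cotorsion module. So the two versions of (2) agree, and (3) follows from $\Ext^1_R(L,\W)=0$.

$(3)\Rightarrow(4)$. By (F1) and Lemma~\ref{l:W}, there is such a sequence with $F\in\W$ and $N\in\PGF$. Then $F$ satisfies (3). Take an epimorphism from a flat module onto $F$ with cotorsion kernel. The kernel lies in $\W$ by thickness, so the epimorphism splits and $F$ is flat.

$(4)\Rightarrow(1)$. Splice a projective resolution of $M$, the module $F$, and the right half of a complex witnessing $N\in\PGF$. The result is Inj-acyclic since $\Tor_{>0}^R(N,I)=0$ for injective $I$.

The argument for $F$ above shows that modules in $\GF\cap\W$ are flat, and Lemma~\ref{l:W} gives the converse. The class $\EC\cap\W$ is closed under cosyzygies and is the right orthogonal of a set of modules of cardinality $\le\nu$. By (3) and (F1), the pair is thus a complete hereditary cotorsion pair. In particular $\GF$ is closed under extensions, which implies closure under direct limits by \cite[Lemma~3.1]{YL}. Now apply (F3).
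\end{proof}

\section{Gorenstein injective modules}
\label{sec:GI}

The class $\GI$ consists of the cycle modules of those acyclic complexes $I$ of injective modules for which $\Hom_R(E,I)$ is acyclic for every injective $E$. We prove \cite[Theorem~4.6]{SS}; see \cite{EG} for a treatment in Grothendieck categories. Put $\kappa=2^\nu$, the least infinite cardinal with $\kappa^\nu=\kappa$, and call a set or module \emph{small} if it has cardinality $\le\kappa$. Three more known facts are needed.
\begin{enumerate}
\item[(F5)] The injective hull $E(S)$ of a small module $S$ is small. Indeed, Baer's construction embeds $S$ in an injective module in $\nu^+$ steps, each adding at most $\kappa^\nu$ elements.
\item[(F6)] If $\clS$ is a set of small modules, each small subset of an $\clS$-filtered module lies in a small $\clS$-filtered submodule \cite[Theorem~7.10]{GT}.
\item[(F7)] If the left class of a cotorsion pair is thick, then it is closed under direct limits \cite[Proposition~3.1]{G}.
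\end{enumerate}

\begin{thm}
The pair $({}^\perp\GI,\GI)$ is a perfect hereditary cotorsion pair generated by a set of small modules.
\end{thm}

\begin{proof}
Let $I$ be an acyclic complex of injectives. The modules $M$ with $\Hom_R(M,I)$ acyclic form a thick class. It is the left orthogonal of the cycle modules of $I$, so it is closed under direct limits by (F7). Hence ${}^\perp\GI$ is thick and closed under direct limits, and it contains the injective modules. Let $\clS$ be a representative set of its small members. By (F1) and (F3), it suffices to prove $\clS^\perp\subseteq\GI$.

Given $G\in\clS^\perp$, take an exact sequence $0\to G'\to A\to G\to0$ where $G'\in\clS^\perp$ and $A$ is $\clS$-filtered. Then $A\in\clS^\perp$. By (F6), a map from a right ideal to $A$ has image in a small submodule $S\in{}^\perp\GI$. The module $E(S)/S$ is also small and lies in ${}^\perp\GI$, so the inclusion $S\to A$ extends to $E(S)$. Hence the given map extends to $R$, and $A$ is injective by Baer's criterion.

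Each member of $\clS$ has a syzygy in $\clS$, so $\clS^\perp$ is closed under cosyzygies. Iterating the previous paragraph and splicing with an injective coresolution, we exhibit $G$ as a cycle module of an acyclic complex $I$ of injectives with all cycle modules in $\clS^\perp$. Thus $\Hom_R(M,I)$ is acyclic for all $M\in\clS$, and hence for their direct limits. By (F5), every injective module is the directed union of its small injective submodules. Therefore $G\in\GI$.
\end{proof}

\end{document}
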